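# Clustering logarithms of the hemisphere mass to all loops with generalised $k_t$ algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-logarithmic corrections to the hemisphere mass distribution with $k_t$ and Cambridge/Aachen (C/A) clustering have so far been computed numerically through four loops. We resum the abelian (clustering) logarithms into series that converge for all physical values of the coupling. For $k_t$ clustering we prove that the $n$-loop coefficient behaves as $(-1)^nC\,(n-1)!$ with $C\ge1$, so that the loop expansion has radius of convergence exactly one in $C_F\alpha_sL/\pi$. For C/A it converges everywhere. With full colour, we obtain the two-loop coefficients exactly and order the three algorithms to all loops. Contrary to the published result, C/A differs from $k_t$ already at two loops, where it lowers the integrated distribution instead of raising it.

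## 1 Introduction

The mass of one hemisphere in $e^+e^-$ annihilation is the standard example of a non-global observable. Soft gluons in the unmeasured hemisphere radiate into the measured one and generate non-global logarithms (NGLs) [1]. For a fixed boundary, as with anti-$k_t$ jets, these have been resummed numerically at large [1,2] and finite [3] $N_c$. Their fixed-order expansion [4,5] has recently reached six loops with full colour [6].

With the $k_t$ and C/A algorithms the boundary depends on the radiation. This reduces the NGLs [7] and produces a second, abelian tower, the clustering logarithms (CLs) [8,9]. For the jet mass, CLs are known through six loops with $k_t$ clustering [10,11], and C/A results are available through four loops [12]. Becher and Haag formulated the evolution for both algorithms and solved it numerically for gap fractions at large $N_c$ [13]. The corresponding two-loop anomalous dimension is also known [14].

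The closest work to ours is that of Khelifa-Kerfa and Benghanem [15]. They computed the hemisphere CLs and NGLs numerically through four loops for both algorithms. They inferred convergence from the decrease of the first terms, and used the exponential of these terms in place of a resummation.

In this paper we obtain the following results, at the same logarithmic accuracy. Here $s=C_F\alpha_sL/\pi$ at fixed coupling.

1. For $k_t$ clustering, the CLs are resummed by the series (21), which converges for $\mathrm{Re}\,s>-1$. Their $n$-loop coefficient obeys the asymptotic law (30), and the loop expansion diverges for $|s|>1$.
2. For C/A, the CLs form an entire function of $s$.
3. With full colour, the two-loop coefficients are given exactly by Eqs. (13)–(15). The C/A values correct those of Ref. [15] and reverse the sign of the net effect.
4. With full colour and to all orders, the C/A distribution lies between the anti-$k_t$ and $k_t$ ones. The C/A numbers of Ref. [15] violate this inequality.

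A related breakdown of convergence, for anti-$k_t$ NGLs at large $N_c$, was traced to the jet boundary by Larkoski, Moult and Neill [16]. We are not aware of an earlier large-order result for CLs.

Section 2 sets up the kinematics. Section 3 contains the fixed-order calculations and Section 4 the all-orders results. We conclude in Section 5. One integral is evaluated in the appendix.

## 2 Kinematics

### 2.1 Observable definition

We consider a quark $a$ and an antiquark $b$, back to back, with soft gluons of energies $Q\gg\omega_1\gg\dots\gg\omega_n$. The event is clustered into two jets, with $R=\pi/2$. The squared mass of the quark jet is required to be below $\rho Q^2$, and $L=\ln(1/\rho)$.

We use the stereographic coordinate $z=\cot(\theta/2)e^{i\phi}$ [17,4], with $\theta$ measured from the quark. Then $b$ is at the origin and $a$ is at infinity. The hemispheres are $\mathcal H_L=\{|z|<1\}$ and $\mathcal H_R=\{|z|>1\}$. With $\eta=\ln|z|$, the primary emission measure and the angular distance are

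$$
d\mu=\frac{d^2z}{\pi|z|^2}=2\,d\eta\,\frac{d\phi}{2\pi},\qquad
1-\cos\theta_{ij}=\frac{2|z_i-z_j|^2}{(1+|z_i|^2)(1+|z_j|^2)} . \tag{1}
$$

We say that $z$ *shields* $w$ if $w$ is closer in angle to $z$ than to the quark. By Eq. (1), this means $|w-z|^2<1+|z|^2$, or

$$
z\cdot\frac{w}{|w|}>y(w)\equiv\sinh\eta(w). \tag{2}
$$

In particular,

$$
z\text{ shields }w\quad\Longrightarrow\quad |w|<3\max(1,|z|). \tag{3}
$$

For $w\in\mathcal H_R$, the points that do not shield $w$ form a half-plane $\Pi(w)$. The shielding points in $\mathcal H_L$ form the circular segment $M(w)=\mathcal H_L\setminus\Pi(w)$. It is empty for $y\ge1$. For $y<1$ its measure is

$$
m(y)=\frac2\pi\int_y^1\frac{dv}{v}\arccos v=\ln\frac1{2y}+O(y). \tag{4}
$$

We set $m=0$ for $y\geq1$.

### 2.2 Jet algorithms

Under strong ordering, a gluon does not affect the clustering of harder ones. Let $\chi_n=1$ if none of $n$ real gluons ends in the quark jet, and $\chi_n=0$ otherwise. The algorithms reduce to the following rules [13].

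- **Anti-$k_t$.** $\chi_n=1$ if and only if all gluons lie in $\mathcal H_L$.
- **$k_t$.** Each gluon merges with its nearest harder particle. Thus $\chi_n=1$ if and only if every gluon in $\mathcal H_R$ is shielded by a harder gluon.
- **C/A.** Set $\delta_a=\delta_b=\infty$. Gluon $j$ merges with the nearest harder particle $i$ that satisfies $\theta_{ij}<\delta_i$, and $\delta_j$ is that angle. In particular $\delta_j\le\theta_{jb}$. We have $\chi_n=1$ if and only if no gluon merges with $a$.

In C/A, a gluon in $\mathcal H_L$ never merges with $a$, because $b$ is nearer and always available. A gluon in $\mathcal H_R$ that does not merge with $a$ merges with a nearer, harder gluon, which therefore shields it. Hence

$$
\chi_n^{\mathrm{ak_t}}\le\chi_n^{\mathrm{C/A}}\le\chi_n^{\mathrm{k_t}} . \tag{5}
$$

### 2.3 Observable distribution

As in Ref. [15], we write the integrated distribution at single-logarithmic accuracy as $\Sigma(\rho)=\Sigma_{\rm P}(\rho)\,S(\tau)$. Here $\Sigma_{\rm P}$ is the Sudakov form factor and

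$$
\tau=2t=-\frac{1}{2\pi\beta_0}\ln(1-2\beta_0\alpha_sL),\qquad s=C_F\tau . \tag{6}
$$

At fixed coupling, $\tau=\alpha_sL/\pi$.

The full-colour soft evolution [18,13] gives

$$
S=e^{s\mu(\mathcal H_R)}\sum_{n\ge0}\tau^n\int_{0<u_1<\dots<u_n<1}\!\!d^nu\int\prod_j\frac{d^2z_j}{\pi}\;\chi_n\,
\Big\|e^{-\frac\tau2(1-u_n)\Gamma}J(z_n)\cdots J(z_1)\,e^{-\frac\tau2u_1\Gamma}|\mathcal M_0\rangle\Big\|^2 . \tag{7}
$$

In this expression:

- $J$ is the eikonal current of all harder partons, and $\Gamma=\int d^2z\,J^\dagger J/\pi$;
- the "times" $u_j$ increase with decreasing energy;
- the prefactor removes the primary emissions contained in $\Sigma_{\rm P}$;
- collinear cutoffs are imposed on $J$ and removed at the end.

The CL factor is the abelian part of Eq. (7):

$$
\mathcal C(s)=e^{-s\mu(\mathcal H_L)}\sum_{n\ge0}\frac{s^n}{n!}\int d\mu^n\,\chi_n\equiv\sum_{n\ge0}a_n\frac{s^n}{n!}. \tag{8}
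$$

The coefficients $\mathcal F_n$ of Ref. [15] are defined by $\ln\mathcal C=\sum_{n\ge2}(-1)^n\mathcal F_ns^n/n!$. Thus $a_2=\mathcal F_2$, $a_3=-\mathcal F_3$ and $a_4=\mathcal F_4+3\mathcal F_2^2$.

## 3 Fixed-order calculations

### 3.1 Two loops

Take the harder gluon in $\mathcal H_L$ and the softer one in $\mathcal H_R$. The squared amplitude is $C_F(C_F+C_A\kappa)\,d\mu_1d\mu_2$, with $\kappa=z_1\cdot z_2/|z_1-z_2|^2$. Let $D$ be the region in which gluon 1 drags gluon 2 out of the quark jet. Then

$$
S=1+\frac{\tau^2}{2}\left(C_F^2\mathcal F_2-C_FC_A\mathcal G_2\right)+O(\tau^3),\qquad
\mathcal F_2=\int_Dd\mu_1d\mu_2,\quad \mathcal G_2=\int_{D^c}\kappa\,d\mu_1d\mu_2 . \tag{9}
$$

Put $z_2/z_1=xe^{i\phi}$, $c=\cos\phi$, $\Lambda=x(x-2c)$ and $\xi=1/|z_1|^2$. The ranges are $x>1$ and $1<\xi<x^2$, and

$$
d\mu_1d\mu_2=\frac{d\phi}{\pi}\frac{dx}{x}\frac{d\xi}{\xi},\qquad\kappa=\frac{xc}{1+\Lambda}. \tag{10}
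$$

Two conditions enter:

$$
D_1:\ \theta_{12}<\theta_{2a}\iff\Lambda<\xi,\qquad\quad D_2:\ \theta_{12}<\theta_{1b}\iff\Lambda<x^2/\xi . \tag{11}
$$

For $k_t$ clustering, $D=D_1$. For C/A, $D=D_1\cap D_2$, since outside $D_2$ gluon 1 merges with the antiquark before it can act on gluon 2. The condition $D_2$ is missing in Ref. [15]. It is unnecessary when gluon 1 lies outside every jet, but here gluon 1 always lies in the antiquark jet.

The map $\xi\to x^2/\xi$ exchanges $D_1$ and $D_2$, and preserves both $\kappa$ and the measure. For $c<0$ both regions are empty. For $c>0$, the ranges of $\ln\xi$ in $D_1^c$ and in $D_1^c\cap D_2^c$ have lengths $\ln_+\Lambda$ and $2\ln_+(x-2c)$ respectively, where $\ln_+v=\ln\max(1,v)$.

**Non-global coefficients.** It follows that $\mathcal G_2^{\mathrm{k_t}}=G_++G_-$, with

$$
G_+=\int_{c>0}\frac{d\phi}{\pi}\int_1^\infty dx\,\frac{c\,\ln_+\Lambda}{1+\Lambda},\qquad
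G_-=\int_{c<0}\frac{d\phi}{\pi}\int_1^\infty dx\,\frac{2c\,\ln x}{1+\Lambda}. \tag{12}
$$

The appendix shows that the sum is $\pi^2/48$. The integral of $\kappa$ over $D_1^c\cap D_2^c$ is

$$
G_-+\int_{c>0}\frac{d\phi}{\pi}\int_{1+2c}^\infty dx\,\frac{2c\,\ln(x-2c)}{1+\Lambda}.
$$

The substitution $(x,c)\to(x-2c,-c)$ leaves $\Lambda$ unchanged and turns the second term into $-G_-$. The integral therefore vanishes. Since $D^c=D_1^c\cup D_2^c$ for C/A,

$$
\mathcal G_2^{\mathrm{k_t}}=\frac{\pi^2}{48},\qquad \mathcal G_2^{\mathrm{C/A}}=2\,\mathcal G_2^{\mathrm{k_t}}=\frac{\pi^2}{24}. \tag{13}
$$

**Clustering coefficients.** By Eq. (2), a gluon with $|z_1|=r$ shields the region $0<\eta<\operatorname{arcsinh}(r\cos\phi)$. Its measure is $\frac2\pi\sum_{k\ge0}(-1)^kr^{2k+1}/(2k+1)^2$. Integrating with $2\,dr/r$ gives

$$
\mathcal F_2^{\mathrm{k_t}}=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^3}=\frac{\pi^2}{8}. \tag{14}
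$$

This proves the two $k_t$ values that Ref. [15] identified numerically.

For C/A we subtract the measure of $D_1\cup D_2$ from $2\mathcal F_2^{\mathrm{k_t}}$. We need

$$
\int_1^\infty\frac{dx}{x}\left[\ln x-\ln_+(x-2c)\right]=-\mathrm{Li}_2(-2c).
$$

Both sides vanish at $c=0$ and have derivative $\ln(1+2c)/c$. Hence

$$
\mathcal F_2^{\mathrm{C/A}}=\frac{\pi^2}{4}+\frac4\pi\int_0^{\pi/2}d\phi\;\mathrm{Li}_2(-2\cos\phi)\simeq0.525 . \tag{15}
$$

The results for the three algorithms are:

| Algorithm | $\mathcal F_2$ | $\mathcal G_2$ | Coefficient of $\tau^2$ for $N_c=3$ |
|---|---|---|---|
| anti-$k_t$ [1] | $0$ | $\pi^2/6$ | $-3.29$ |
| C/A | $0.525$ | $\pi^2/24$ | $-0.36$ |
| $k_t$ | $\pi^2/8$ | $\pi^2/48$ | $+0.69$ |

Ref. [15] assigns the last row to C/A as well. The change of sign holds for every $N_c$ and does not depend on the decimal value in Eq. (15). Indeed, $-\mathrm{Li}_2(-2c)$ is concave and $-\mathrm{Li}_2(-2)>1.43$, so $-\mathrm{Li}_2(-2c)\ge1.43\,c$ on $[0,1]$. This gives $\mathcal F_2^{\mathrm{C/A}}<0.65<\pi^2/12$. Since $C_A>2C_F$, the C/A correction is negative.

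### 3.2 Three loops and beyond

Suppose that two vetoes $\chi\le\chi'$ agree for fewer than $n$ real gluons. By Eq. (7), $S'-S$ then starts at order $\tau^n$. Its leading coefficient is the integral of the non-negative, all-real squared amplitude over the region where the vetoes differ.

Ref. [15] has equal two-loop terms for the two algorithms, but three-loop terms $0.44\,\tau^3$ for C/A and $0.10\,\tau^3$ for $k_t$. This is incompatible with Eq. (5), independently of the omission found above. The three-loop C/A correction used there includes configurations with virtual gluons, for which the two algorithms had been taken to agree. The same combination appears in Eq. (13) of the first paper in Ref. [12].

For either algorithm, expanding Eq. (8) gives the CL coefficient at any loop order:

$$
a_n=\int d\mu^n\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,\chi(z_I)\prod_{j\notin I}\Theta(z_j\in\mathcal H_L). \tag{16}
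$$

Here $I$ is the set of real gluons, taken in order of energy.

## 4 All-orders results

### 4.1 Ordering at full colour

The norm in Eq. (7) is non-negative and independent of the algorithm. Eq. (5) therefore implies

$$
S^{\mathrm{ak_t}}(\tau)\le S^{\mathrm{C/A}}(\tau)\le S^{\mathrm{k_t}}(\tau)\qquad\text{for all }\tau\ge0\text{ and all }N_c . \tag{17}
$$

This holds for every value of the cutoffs, and hence in the limit. The nesting of the clustering regions is visible in the geometric description of Ref. [13]. Eq. (17) is its consequence for the integrated distributions.

### 4.2 Clustering logarithms for C/A

We first establish a counting bound that serves for both algorithms. Call a time-ordered sequence $w_1,\dots,w_k\in\mathcal H_R$ *gradual* if

$$
|w_j|\le3\max(3,|w_1|,\dots,|w_{j-1}|)\quad\text{for all }j .
$$

Its *level* is the least $q\ge0$ such that all $|w_j|\le3^{q+1}$. Deleting points with $|w|\le3$ preserves gradualness and the level.

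A gradual sequence of level $q$ must enter the annuli $3^i<|w|\le3^{i+1}$, $i=1,\dots,q$, in this order. Each annulus has measure $h=2\ln3$. Give every point the weight $\nu\,d\mu\,du$. The $q$ entry points, with their ordered times, contribute at most $(\nu h)^q/q!$. The remaining points exponentiate. The total weight of level $q$ is thus at most

$$
\frac{(\nu h)^q}{q!}\,e^{\nu h(q+1)} . \tag{18}
$$

This is summable over $q$ for every $\nu$, even after multiplication by $3^{q+1}$.

Now consider a configuration for which the C/A integrand in Eq. (16) is non-zero. Its gluons in $\mathcal H_R$ are real and shielded. By Eq. (3) they form a gradual sequence, of some level $q$.

Let $q'\ge0$ be the least integer such that all $|z_j|>3^{-q'-2}$. If $q'>0$, let $i$ be the gluon nearest to $b$. Pair each $I\not\ni i$ with $I\cup\{i\}$. The two terms cancel unless adding $i$ changes the merging partner of some gluon in $\mathcal H_R$.

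The partner of a gluon $j$, and hence $\delta_j$, can change only through a harder gluon $k$ that is either $i$ itself or has had $\delta_k$ changed. This requires $\theta_{jk}<\delta_k\le\theta_{kb}$ in one of the two configurations, so $\theta_{jb}<2\theta_{kb}$. Since $|z|=\tan(\theta_{zb}/2)$, we get $|z_j|<3|z_k|$ whenever $|z_k|\le1/3$.

There is therefore a time-ordered chain from $i$ to $\mathcal H_R$ that enters $q'$ further annuli of measure $h$, all in $\mathcal H_L$, in order. The integrand has at most $2^n$ terms. Counting as in Eq. (18), with $\nu=2|s|$, gives

$$
\sum_n|a_n^{\mathrm{C/A}}|\frac{|s|^n}{n!}\le\sum_{q,q'\ge0}\frac{(\nu h)^{q+q'}}{q!\,q'!}\,e^{\nu h(q+q'+3)}=\exp\left(3\nu h+2\nu h\,e^{\nu h}\right). \tag{19}
$$

The bound is independent of the cutoffs, which can be removed by dominated convergence. **Hence $\mathcal C^{\mathrm{C/A}}$ is entire**, and its loop expansion converges for every $s$.

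### 4.3 Resummation for $k_t$ clustering

From now on $\mathcal C$ refers to $k_t$ clustering. For a measurable set $\Omega$ in the plane, define

$$
\mathcal C_\Omega(s)=e^{-s\mu(\Omega\cap\mathcal H_L)}\sum_{n\ge0}\frac{s^n}{n!}\int_{\Omega^n}d\mu^n\,\chi_n . \tag{20}
$$

The cutoffs are initially part of $\Omega$. For $s>0$, the gluons in $\mathcal H_L$ form a Poisson process of intensity $s\,d\mu\,du$, and we can integrate them out exactly.

Fix the gluons $w_1,\dots,w_k$ in $\mathcal H_R$. Call $w_j$ a *root* if no earlier member of this sequence shields it. Each root needs an earlier gluon in $M(w_j)$. Inclusion–exclusion gives

$$
\boxed{\;\mathcal C_\Omega(s)=\sum_{k\ge0}s^k\int_{0<u_1<\dots<u_k<1}\!\!d^ku\int_{(\Omega\cap\mathcal H_R)^k}\!d\mu^k\sum_{U\subseteq\,\text{roots}}(-1)^{|U|}e^{-sB_\Omega(U)}\;} \tag{21}
$$

where $B_\Omega(U)$ is the $d\mu\,du$ measure of $\bigcup_{j\in U}\big(M(w_j)\cap\Omega\big)\times(0,u_j)$. With cutoffs both sides are entire, so the identity extends to complex $s$.

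For $s>0$ every term of the series in $k$ is non-negative. For the whole plane it begins

$$
\mathcal C(s)=1+\int_0^1\frac{2\,dy}{\sqrt{1+y^2}}\left[s-\frac{1-e^{-sm(y)}}{m(y)}\right]+\dots
$$

**Convergence.** For $\mathrm{Re}\,s>-1$, put

$$
\sigma=\max(0,-\mathrm{Re}\,s),\qquad\lambda=1+\ln\frac1{1-\sigma}.
$$

The symbol $\lesssim$ will hide constants that depend only on an upper bound for $|s|$.

If a root has $y\ge1$, its segment is empty and the sum over $U$ cancels. We may therefore assume that all roots have $y<1$, and hence $|w|<3$. By Eq. (3), the sequence is then gradual.

Let $\ell_1\ge\ell_2\ge\ell_3$ be the three largest values of $\ln(1/y)$ among the members of $U$. Missing members are assigned the value zero and are not integrated over. Let $u$ and $u'$ be the times of the first two members.

Define the *depth* of $z\in\mathcal H_L$ as $\ln(1/|z|)$. Full circles carry measure 2 per unit depth. The segment $M(w)$ covers at most half of each circle, and none at depths beyond $\ln(1/y)$. Therefore

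$$
B_\Omega(U)\le u(\ell_1-\ell_2)+(u+u')(\ell_2-\ell_3)+2\ell_3 . \tag{22}
$$

Each of these three members has $d\mu\le2e^{-\ell_i}d\ell_i\,d\phi_i/2\pi$. Combined with $|e^{-sB}|\le e^{\sigma B}$, their weight is bounded by a constant times

$$
\exp\left[-(1-\sigma u)(\ell_1-\ell_2)-(1-\sigma u')(\ell_2-\ell_3)-\ell_3\right]. \tag{23}
$$

Integration over the $\ell_i$ and the times gives at most $\left[\int_0^1du/(1-\sigma u)\right]^2\lesssim\lambda^2$.

The other points form a gradual sequence. They are controlled by Eq. (18) with $\nu=2|s|$, where the factor 2 allows for the choices of $U$. If one of them is required to have $|w|>y\geq1$, then $3^{q+1}>y$ and we gain a factor $1/y$. Thus, uniformly in $\Omega$,

$$
|\mathcal C_\Omega|\lesssim\lambda^2,\qquad
|\mathcal C_\Omega-\mathcal C_{\Omega\cap\Pi(w)}|\lesssim\frac{\lambda^2}{y(w)}\quad\text{for }y(w)\ge1 . \tag{24}
$$

The cutoffs can now be removed by dominated convergence. **The series (21) converges to an analytic function in the half-plane $\mathrm{Re}\,s>-1$.**

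### 4.4 Negative coupling

Adding a softest gluon $w$ multiplies $\chi_n$ by $1-\Theta(w\in\mathcal H_R)\prod_j\Theta(z_j\in\Pi(w))$. Differentiating Eq. (20) therefore gives

$$
\frac{d\mathcal C_\Omega}{ds}=\int_{\Omega\cap\mathcal H_R}d\mu(w)\left[\mathcal C_\Omega-e^{-sm_\Omega(w)}\,\mathcal C_{\Omega\cap\Pi(w)}\right],\qquad m_\Omega(w)=\mu\big(M(w)\cap\Omega\big). \tag{25}
$$

By Eqs. (4) and (24), this equation survives the removal of the cutoffs.

For $s=-\sigma<0$, the terms of Eq. (21) do not have a common sign, but Eq. (25) preserves positivity. A similar use of negative activity is familiar from hard-core lattice gases [19].

First take $\Omega$ inside a fixed disc, and set $f_\Omega(\sigma)=\mathcal C_\Omega(-\sigma)-1$. Then $f_\Omega(0)=0$ and

$$
\frac{df_\Omega}{d\sigma}+\mu(\Omega\cap\mathcal H_R)\,f_\Omega=\int_{\Omega\cap\mathcal H_R}d\mu(w)\left[e^{\sigma m_\Omega}f_{\Omega\cap\Pi(w)}+\left(e^{\sigma m_\Omega}-1\right)\right].
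$$

Let $N(\sigma)$ be the supremum of $\max(0,-f_\Omega)$ over all such $\Omega$. By Eq. (24), it is bounded on $[0,\sigma_0]$ for any $\sigma_0<1$.

We integrate the differential equation and drop its non-negative last term. This gives $N(\sigma)\le K\int_0^\sigma N$. The constant $K$ is the integral of $e^{\sigma_0m}d\mu$ over the part of the disc in $\mathcal H_R$, and it is finite by Eq. (4). Gronwall's inequality then gives $N=0$. Letting the disc grow, we obtain

$$
\mathcal C_\Omega(-\sigma)\ge1\qquad\text{for every }\Omega\text{ and }0\le\sigma<1 . \tag{26}
$$

### 4.5 Large orders

Let $\mathcal C_y$ denote $\mathcal C_\Omega$ for the half-plane $\Omega=\{\mathrm{Re}\,z\le y\}$. By azimuthal symmetry, Eq. (25) for the whole plane reads

$$
\mathcal C'(s)=\int_0^\infty\frac{2\,dy}{\sqrt{1+y^2}}\left[\mathcal C(s)-e^{-sm(y)}\,\mathcal C_y(s)\right]. \tag{27}
$$

Since $e^{-sm}\simeq(2y)^s$, the region of small $y$ produces a pole at $s=-1$. To control its residue and the remainder we need two estimates. We take $|s|<1$ in both.

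**Behaviour of $\mathcal C_0$ near $s=-1$.** Let $w$ have $y(w)<1$ and make an angle $\alpha\le\pi/2$ with the negative real axis. On each circle, $M(w)\cap\{\mathrm{Re}\,z\le0\}$ lies in an arc of angle $\pi-\alpha$. Hence $m_\Omega(w)\le(1-\alpha/\pi)\ln(1/y(w))$. Eqs. (24) and (25) give

$$
|\mathcal C_0'(s)|\lesssim\lambda^2\left(1+\int_0^{\pi/2}\frac{d\alpha}{1-\sigma+\sigma\alpha/\pi}\right)\lesssim\lambda^3 .
$$

At the point $-1+x(1+s)$, with $0<x\le1$, the value of $\lambda$ is at most $\lambda(s)+\ln(1/x)$. We can therefore integrate along segments ending at $-1$, which gives

$$
C\equiv\lim_{\sigma\to1^-}\mathcal C_0(-\sigma)<\infty,\qquad|\mathcal C_0(s)-C|\lesssim|1+s|\,\lambda^3 . \tag{28}
$$

By Eq. (26), $C\ge1$.

**Dependence on $y$.** For $y=e^{-\ell}<1$ we claim that

$$
|\mathcal C_y(s)-\mathcal C_0(s)|\lesssim\frac{\lambda^2}{1+\ell}. \tag{29}
$$

For $\ell\le1$ this follows from Eq. (24). Otherwise we compare the two series (21). The strip $0<\mathrm{Re}\,z\le y$ occupies at most a fraction $y/2r$ of a circle of radius $r\ge y$.

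First consider sequences with a point in the strip. The bounds leading to Eq. (24) do not depend on the azimuths. These sequences therefore cost an extra factor $ky$, and $k$ is absorbed by increasing $\nu$. They contribute $\lesssim y\lambda^2$.

The remaining sequences occur in both series, with exponents $B_y\ge B_0$. There are three cases.

(i) *$\ell_1\le\ell/2$.* Here $B_y-B_0\le ye^{\ell_1}\le y^{1/2}$, so the contribution is $\lesssim y^{1/2}\lambda^2$.

In the other two cases we bound both exponentials by $e^{\sigma B_y}$. The part of the strip at depths below $\ell$ has measure at most 1. Up to a constant factor, only the half-plane $\mathrm{Re}\,z\le0$ therefore contributes to $B_y$ at these depths.

(ii) *$\ell_1>\ell/2$ and $\ell_2>\ell/4$.* At depths below $\ell/4$, $B_y$ grows at rate at most 1. The phase space falls at rate 3 up to depth $\ell_3$, and at rate 2 beyond it. We can thus extract a factor $e^{-\ell/8}$ and still retain the bound (23), with the coefficient of $\ell_2-\ell_3$ halved. The contribution is $\lesssim y^{1/8}\lambda^2$.

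(iii) *$\ell_1>\ell/2$ and $\ell_2\le\ell/4$.* Only the first member of $U$ contributes at depths between $\ell/4$ and $\ell/2$. It does so at rate at most $u(1-\alpha/\pi)$, where $\alpha$ is its angle to the negative real axis. The bound (23) thus gains a factor $e^{-\sigma u\alpha\ell/4\pi}$.

- If $\sigma u\ge1/2$, the integral over $\alpha$ supplies a factor $\lesssim1/\ell$.
- If $\sigma u<1/2$, the integral over $\ell_1-\ell_2>\ell/4$ supplies a factor $\lesssim e^{-\ell/8}$.

This proves Eq. (29).

**The asymptotic law.** In Eq. (27), the range $y>1/2$ and the term $\mathcal C(s)$ at $y<1/2$ contribute $O(\lambda^2)$, by Eq. (24). In the remaining term we use

$$
\frac{e^{-sm}}{\sqrt{1+y^2}}=(2y)^s\,[1+O(y)],\qquad\int_0^{1/2}2(2y)^s\,dy=\frac1{1+s},\qquad\int_0^\infty\frac{e^{-(1-\sigma)\ell}}{1+\ell}\,d\ell\lesssim\lambda .
$$

Together with Eqs. (28) and (29), these give

$$
\mathcal C'(s)=-\frac{C}{1+s}+r(s),\qquad|r(s)|\lesssim\lambda^3\quad\text{for }|s|<1 .
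$$

For $s=|s|e^{i\vartheta}$ we have $1-\sigma\ge\min(1,1+\cos\vartheta)$. Hence $|r|$ is bounded by a square-integrable function of $\vartheta$ that does not depend on $|s|$. By Parseval's identity, the Taylor coefficients of $r$ are square summable. Comparing coefficients of $s^{n-1}$, we arrive at

$$
\boxed{\;a_n^{\mathrm{k_t}}=(-1)^n\,(n-1)!\,\big[C+o(1)\big],\qquad1\le C<\infty\;} \tag{30}
$$

**The radius of convergence of the $k_t$ clustering series is therefore exactly 1.**

The singularity has a simple origin. A gluon at a small distance $y$ inside the measured hemisphere can be dragged out by gluons at angles as small as $O(y)$ from the antiquark. Avoiding all of them costs a factor $(2y)^s$, which ceases to be integrable at $s=-1$. In C/A these collinear gluons merge with the antiquark first, and the singularity is absent.

### 4.6 Comparison with the four-loop results

The $k_t$ values $\mathcal F_3=1.288$ and $\mathcal F_4=3.358$ of Ref. [15] give $(-1)^na_n/(n-1)!=1.23,\ 0.64,\ 1.32$ for $n=2,3,4$. These have the signs and the size suggested by Eq. (30).

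Exponentiation does not enlarge the disc of convergence. If the series for $\ln\mathcal C$ converged beyond $|s|=1$, then $\mathcal C$ would be analytic at $s=-1$. Consequently

$$
\limsup_{n\to\infty}\left|\mathcal F_n^{\mathrm{k_t}}/n!\right|^{1/n}\ge1 .
$$

For $C_F=4/3$, the numbers $C_F^n\mathcal F_n^{\mathrm{k_t}}/n!$ are thus unbounded, although they decrease through four loops. The limit $s=1$ corresponds to $t=3/8$. For $\alpha_s=0.118$ and five flavours, Eq. (6) places it at $\rho\simeq1.4\times10^{-3}$.

The resummed factor itself is regular for all $s>0$, and it can be recovered from the loop coefficients by a conformal map, as was done for NGLs in Ref. [16]. The variable $v=s/(2+s)$ maps the half-plane $\mathrm{Re}\,s>-1$ onto the unit disc. By Section 4.3, the expansion in $v$ therefore converges for every $s\ge0$. With the values above, it begins

$$
\mathcal C^{\mathrm{k_t}}=1+\frac{\pi^2}{4}\,v^2+3.22\,v^3+7.53\,v^4+\dots \tag{31}
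$$

## 5 Conclusions

We have extended the calculation of the hemisphere clustering logarithms from four loops to all orders. For $k_t$ clustering they are resummed by Eq. (21). Their coefficients grow according to Eq. (30), and their loop expansion converges for $|s|<1$ and diverges for $|s|>1$. For C/A the loop expansion converges for every $s$.

With full colour, the two algorithms already differ at two loops. The non-global coefficients are $\pi^2/48$ and $\pi^2/24$, and the net corrections have opposite signs. To all orders, the integrated C/A distribution lies between the anti-$k_t$ and $k_t$ ones.

The large-order results concern the abelian tower only, and we make no claim about the convergence of the non-abelian one. We have not evaluated $C$ numerically. We have also not excluded zeros of $\mathcal C^{\mathrm{k_t}}$ in the unit disc, which would make the radius of convergence of the exponent smaller than 1. The three- and four-loop C/A coefficients need to be recomputed with the rule of Section 2.2.

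## Appendix: evaluation of $\mathcal G_2^{\mathrm{k_t}}$

In $G_+$ we replace $x$ by $\Lambda$, with $dx=d\Lambda/(2\sqrt{c^2+\Lambda})$. The azimuthal integral then gives $\arctan\Lambda^{-1/2}$, and we set $\Lambda=y^{-2}$. In $G_-$ we set $x=1/y$ and use

$$
\int_{c<0}\frac{c\,d\phi}{1+y^2-2yc}=\frac{\pi y^2-2(1+y^2)\arctan y}{y(1-y^2)} .
$$

The sum is

$$
\mathcal G_2^{\mathrm{k_t}}=\frac{\pi^2}{12}-\frac4\pi I_1,\qquad I_1=-\int_0^1dy\,\ln y\,\arctan y\left[\frac{y}{1+y^2}+\frac{2y}{1-y^2}\right].
$$

Insert $\arctan y=\int_0^1y\,dx/(1+x^2y^2)$ and take partial fractions. With $T(x)=\int_0^x\arctan u\,du/u$, we find

$$
I_1=\int_0^1dx\left[\frac{T(x)/x-T(1)}{1-x^2}+2\,\frac{\pi^2/8-T(x)/x}{1+x^2}\right].
$$

An integration by parts, whose boundary terms cancel, gives

$$
I_1=\frac{\pi^3}{32}-\frac{I_2}{2},\qquad I_2=\int_0^1\frac{dx}{x}\,\arctan x\,\ln\frac{(1+x^2)^2}{1-x^2}.
$$

Expanding the squares shows that

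$$
I_2=\mathrm{Im}\int_0^1\frac{dx}{x}\left[\frac12\ln^2\frac{1+ix}{1-x}+\ln^2(1+ix)+\frac12\ln^2\frac{1+ix}{1+x}\right].
$$

In the first term put $u=(1+ix)/(1-x)$ and rotate the contour onto the real axis. This term equals $\frac12\int_1^\infty\ln^2u\,du/(1+u^2)=\pi^3/32$.

In the second term take the complex conjugate and put $v=1-ix$. In the third put $v=(1+x)/(1+ix)$. Their sum is $-\frac12\,\mathrm{Im}\,I_3$, where

$$
I_3=\int_1^{1-i}\ln^2v\;d\ln\left[(1-v)(1-iv)\right].
$$

The integrand is analytic for $\mathrm{Re}\,v>0$. We deform the path into the arc $v=e^{-i\psi}$, $0\le\psi\le\pi/4$, followed by the segment $v=\xi e^{-i\pi/4}$, $1\le\xi\le\sqrt2$.

The arc contributes $\int_0^{\pi/4}\psi^2d\psi=\pi^3/192$ to $\mathrm{Im}\,I_3$. On the segment $(1-v)(1-iv)=1-\sqrt2\,\xi+\xi^2$, and the contribution is

$$
-\pi\,\mathrm{Re}\left[\mathrm{Li}_2(1+i)-\mathrm{Li}_2(e^{i\pi/4})\right]=-\pi\left(\frac{\pi^2}{16}-\frac{11\pi^2}{192}\right)=-\frac{\pi^3}{192}.
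$$

Thus $\mathrm{Im}\,I_3=0$, $I_2=\pi^3/32$ and $I_1=\pi^3/64$, which gives $\mathcal G_2^{\mathrm{k_t}}=\pi^2/48$.
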